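\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\bdy}{{\partial\K}}
\newcommand{\ext}{{\R^3\backslash\K}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ntan}{\nabla_{\!\rm tan}}

\begin{document}

\title[Global existence with the weak null condition]
{Global existence for 3-dimensional quasilinear wave equations with the weak null condition in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $g^{\alpha\beta}(u)\pa_\alpha\pa_\beta u=0$ outside a compact obstacle in three dimensions, with Dirichlet boundary conditions. The equation violates the null condition. In the absence of a boundary, its small solutions are global by theorems of Alinhac and Lindblad. We show that they are also global outside every star-shaped obstacle. If the quadratic part of the equation is isotropic, as for $\pa_t^2u=c(u)^2\Delta u$, we need only a localized energy estimate with a finite loss of derivatives, so trapped rays are allowed. Following an idea of Helms and Metcalfe, we obtain decay of the undifferentiated solution from a Sobolev inequality of Du and Zhou and estimates of Klainerman--Sideris type. We then alternate this with Lindblad's integration along characteristics.
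\end{abstract}

\maketitle

\section{Introduction}
In this article, we prove global existence for small solutions of
\[
g^{\alpha\beta}(u)\pa_\alpha\pa_\beta u=0
\]
in 3-dimensional exterior domains, where $g(0)$ is the Minkowski metric. This is the basic quasilinear example of the weak null condition of \cite{LR}. For the boundaryless problem, global existence was conjectured in \cite{L92}. It was proved by Alinhac \cite{Alinhac} for $\pa_t^2u=c(u)^2\Delta u$ and by Lindblad \cite{L08} in general. We extend Lindblad's theorem to the exterior of any star-shaped obstacle, and Alinhac's theorem to a class of obstacles that may trap rays.

Let us describe the problem. Let $\K\subset\R^3$ be the closure of a bounded open set with smooth boundary. We assume that $\ext$ is connected, but $\K$ need not be. After a translation and a dilation, $0$ is an interior point of $\K$ and $\K\subset\{|x|<1\}$. Dividing the equation by $-g^{00}$, we arrive at
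\begin{equation}\label{main}
\begin{cases}
\Box u=h^{\alpha\beta}(u)\pa_\alpha\pa_\beta u,\quad (t,x)\in\R_+\times\ext,\\
u|_{\bdy}=0,\\
u(0,\cdot)=f_0,\quad \pa_tu(0,\cdot)=f_1.
\end{cases}
\end{equation}
Here $\Box=\pa_t^2-\Delta$ and $\pa=(\pa_t,\nabla_x)$. Repeated Greek indices are summed from $0$ to $3$, and repeated Latin indices from $1$ to $3$. The functions $h^{\alpha\beta}=h^{\beta\alpha}$ are smooth, with $h^{\alpha\beta}(0)=0$ and $h^{00}\equiv0$. With this normalization, the null condition fails whenever the quadratic part of the nonlinearity is nonzero. We call the equation \emph{isotropic} if, for some $\kappa\in\R$,
\begin{equation}\label{iso}
h^{jk}(u)=\kappa u\,\delta^{jk}+O(u^2),\qquad h^{0j}(u)=O(u^2).
\end{equation}

The equation and the data determine $\pa_t^ku(0,\cdot)$ for every $k$. The data satisfy the compatibility conditions to infinite order if all of these functions vanish on $\bdy$. See \cite{KSS2}.

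We use two geometric conditions. The obstacle is \emph{star-shaped} if $x\cdot\mathbf n\ge0$ on $\bdy$, where $\mathbf n$ is the outward normal of $\K$. The second condition is a localized energy estimate with a loss of $D\ge0$ derivatives. It requires that
\begin{equation}\label{LE}
\|\pa v\|_{L^2([0,T]\times\{|x|<6\})}\le C\sum_{|\mu|\le D}\|\pa^\mu\Box v\|_{L^2([0,T]\times\ext)}
\end{equation}
with $C$ independent of $T$, whenever $v$ is smooth, vanishes on $\bdy$ and for $t\le0$, and $\Box v$ is supported in $\{|x|\le2\}$.

Star-shaped obstacles satisfy \eqref{LE} with $D=0$; see Lemma \ref{morawetz}. By Plancherel's theorem, \eqref{LE} holds for some $D$ whenever the cutoff Dirichlet resolvent is polynomially bounded in the upper half plane. This is the case for nontrapping obstacles \cite{MRS,MSj}. It is also the case for Ikawa's unions of convex bodies \cite{Ikawa1,Ikawa2,Burq}, which have trapped rays.

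Our main result is the following.

\begin{theorem}\label{thm1}
Assume one of the following.
\begin{enumerate}
\item[(i)] $\K$ is star-shaped.
\item[(ii)] $\K$ satisfies \eqref{LE}, and the equation is isotropic.
\end{enumerate}
There is an integer $N$, depending only on $D$, so that for all $R\ge1$ and $\delta>0$ there are $\e_0,C>0$ with the following property. Let $f_0,f_1$ be smooth, supported in $\{|x|\le R\}$, and compatible to infinite order, and let
\begin{equation}\label{data}
\|f_0\|_{H^{N+5}}+\|f_1\|_{H^{N+4}}\le\e\le\e_0 .
\end{equation}
Then \eqref{main} has a unique smooth solution on $[0,\infty)\times\ext$. It satisfies
\begin{equation}\label{decay}
|u(t,x)|\le C\e(1+t)^{-1+\delta},\qquad \|\pa u(t,\cdot)\|_2\le C\e(1+t)^{\delta},
\end{equation}
and $|\pa u(t,x)|\le C\e(1+t)^{-1}$ for $|x|\ge t/2$.
\end{theorem}

The theorem does not cover anisotropic equations outside obstacles that are not star-shaped. We explain the reason below.

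In 3-dimensional exterior domains, global existence under the null condition is due to \cite{KSS2} for star-shaped obstacles. It was extended to trapping obstacles in \cite{MS3,MNS}. For general quadratic nonlinearities that involve $u$ itself, and in particular for \eqref{main}, a lifespan of $c/\e^2$ was obtained in \cite{DZ} for star-shaped obstacles and in \cite{HM3} under a local energy decay hypothesis. We know of no earlier global result for the obstacle problem \eqref{main} with a nonzero quadratic part and general small data.

The closest result on another background is that of Lindblad and Tohaneanu \cite{LT}, for metrics $g(u,t,x)$ close to Schwarzschild. They assume extra decay of the coefficient of $u$ near the trapped set, and of its worst component near the light cone. Constant coefficients, as in \eqref{main}, do not have this decay. For more general weak null systems without an obstacle, see \cite{Keir}.

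The proof in \cite{L08} uses the Lorentz boosts, which are not available here. Our replacement for them is the key idea of Helms and Metcalfe \cite{HM4}. In four dimensions, they obtained weighted pointwise bounds for $u$ itself by combining the Sobolev inequality of Du and Zhou \cite{DZ} with an estimate of Klainerman and Sideris \cite{KS}. The errors from cutting off near $\K$ were controlled by local energy decay.

In three dimensions the Du--Zhou inequality lets $\|u(t,\cdot)\|_2$ grow like $t^{1/2}$, and the method gives only
\[
|u|\lesssim t^{-1/2+\beta}(t-|x|)^{-1/2}
\]
for a small $\beta>0$. This is poor near the light cone. It is nevertheless enough to start the integration along characteristics of \cite{L08}. We feed the resulting bounds back into the Du--Zhou inequality and repeat both steps. After the second pass, the loss in the decay rate is much smaller than the growth rate assumed for the energy. This closes the argument.

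The boundary causes a further difficulty. In \cite{L08}, the energy estimates rest on the bound $|\pa u|\lesssim\e/t$. The solution itself has a slowly decaying tail in the interior of the cone; see \cite{LOY}. Since a Dirichlet solution drops to zero at $\bdy$, we cannot expect $\nabla_xu$ to decay faster than $u$ near $\K$, and we obtain only $|\nabla_xu|\lesssim\e t^{-1+\gamma}$ there, with $\gamma>0$ small. This is too weak for Gronwall's inequality. In case (i), we absorb the resulting terms with a Morawetz multiplier whose size decays in time. In case (ii), they cancel after the energy is weighted by $e^{-\kappa u}$.

Several other tools are borrowed. The scaling field that is cut off near the obstacle is from \cite{MS3}. Giving rotations and scaling more weight than translations is done in \cite{MTT,LT}. The approximate eikonal function, the energy weight built from it, and the associated Hardy inequality are from \cite{L08}, which builds on \cite{Alinhac}. We prove the versions that we need.

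The article is organized as follows. Section 2 contains the $L^2$, localized energy and weighted energy estimates. Section 3 contains the estimates of Klainerman--Sideris type and the estimates along characteristics. Theorem \ref{thm1} is proved in Section 4.

\section{$L^2$ estimates}
We begin with the notation and assumptions used in Sections 2 and 3. In case (i) we take $D=0$. We may assume that $\delta$ is small, and we set
\begin{equation}\label{constants}
\begin{gathered}
A=2D+4,\quad m=40A,\quad N=2m,\quad t_0=R+20,\\
\delta\le2^{-N-7},\quad \gamma=\frac{\delta}{6(N+1)},\quad \eta=2^{-N-4}7^{-N}\gamma .
\end{gathered}
\end{equation}
There is one more parameter $\theta\ge\e$. Implicit constants may depend on $\K,h,R,\delta$, but never on $\e$, $\theta$ or the final time $T$. We choose $\theta$ small after all such constants are fixed. In particular, $C\theta^{1/2}\le\eta$ for each constant $C$ that we meet.

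Write $x=r\omega$ with $r=|x|$, and put
\[
q=t-r,\qquad \sigma=rq/t,\qquad \ntan=\nabla_x-\omega\pa_r .
\]
A function is \emph{admissible} if it is smooth on $(-\infty,T]\times\overline{\ext}$, vanishes on $\bdy$, and is supported in $\{t\ge t_0,\ q\ge10\}$. All pointwise estimates are stated on this set, where $1\lesssim\sigma\approx\min(r,q)$. Using Hardy's inequality in $\R^3$ for $r\le t/2$, and in the variable $q$ for $r\ge t/2$, we have
\begin{equation}\label{hardy}
\|\sigma^{-1}\phi\|_2\lesssim\|\nabla_x\phi\|_2\qquad\text{for admissible }\phi.
\end{equation}

Fix a smooth radial function $\chi$ with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Let $Y$ denote any of the vector fields
\[
\Omega_{ij}=\chi\,(x_i\pa_j-x_j\pa_i),\qquad L=t\pa_t+\chi\,r\pa_r .
\]
These fields and $\pa_t$ preserve admissibility. Let $Y^I$ be a product of $|I|$ of them. We give $\Gamma^a=\pa^\mu Y^I$ the \emph{order} $|a|=|\mu|+A|I|$, and we write
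\[
|v|_n=\sum_{|a|\le n}|\Gamma^av|,\qquad |\pa^kv|_n=\sum_{|a|\le n}\sum_{|\nu|=k}|\pa^\nu\Gamma^av| .
\]
Quantities with a negative index are zero.

Each $[\pa_\alpha,Y]$ is a combination of the $\pa_\beta$ whose coefficients are smooth, independent of $t$, and constant for $r\ge2$. So the factors of $\Gamma^a$ may be reordered at the cost of terms of lower order. Moreover,
\begin{equation}\label{comm0}
|\Gamma^a\pa^2v|\lesssim|\pa^2v|_{|a|}+\sigma^{-1}|\pa v|_{|a|},\qquad
|[\Gamma^a,\pa^2]v|\lesssim|\pa v|_{|a|-A+1}.
\end{equation}
Set $\hat\Omega_{ij}=\Omega_{ij}$ and $\hat L=L+2$. Then $\Box Y-\hat Y\Box$ has the form $\sum_{1\le|\nu|\le2}b_\nu(x)\pa^\nu$, with $b_\nu$ supported in $\{r\le2\}$. This class of operators is stable under commutation with $Y$. By induction,
\begin{equation}\label{comm}
\Box Y^Iu=\hat Y^I\Box u+G_I,\qquad
G_I=\sum_{|I'|<|I|}\ \sum_{1\le|\nu|\le2}b_{II'\nu}(x)\pa^\nu Y^{I'}u ,
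\end{equation}
where the coefficients are supported in $\{r\le2\}$. In particular,
\begin{equation}\label{GI}
|\pa^\mu G_I|\lesssim\mathbf 1_{\{r\le2\}}|\pa u|_{|\mu|+A|I|-A+1}.
\end{equation}

In Sections 2 and 3, $u$ is an admissible solution of
\begin{equation}\label{reduced}
Pu=F_0,\qquad P=\Box-h^{\alpha\beta}(u)\pa_\alpha\pa_\beta,\qquad |F_0|_N\lesssim\e\,\mathbf 1_{\{t\le t_0+1\}} .
\end{equation}
We reduce to this situation in Section 4. Define
\begin{gather*}
d_n=|\pa u|_n+\sigma^{-1}|u|_n,\qquad M_n=|u|_n+\sigma|\pa u|_n+\sigma^2|\pa^2u|_n,\\
E_n(t)=\sup_{s\le t}\big\||\pa u|_n(s,\cdot)\big\|_2 .
\end{gather*}
Applying \eqref{hardy} to the functions $Y^Iu$ gives $\|d_n(t,\cdot)\|_2\lesssim E_n(t)$. Since $t\pa_t=L-\chi r\pa_r$, we also have
\begin{equation}\label{dt}
|\pa_t^j\Gamma^au|\lesssim t^{-j}M_{|a|+jA},\qquad r\le t/2,\quad j=1,2.
\end{equation}
We assume throughout that
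\begin{equation}\label{standing}
M_m\le\theta^{1/2}t^{-1+\delta},\qquad\text{and}\qquad |\pa u|\le\theta^{1/2}t^{-1}\ \text{ for }r\ge t/4 .
\end{equation}

The next lemma collects the consequences of the product rule. Put
\[
V=(h^{\alpha\beta})'(u)\,\pa_\alpha\pa_\beta u .
\]

\begin{lemma}\label{product}
For $n\le N$,
\begin{equation}\label{N1}
|\Box u|_n\lesssim M_m\big(|\pa^2u|_n+\sigma^{-1}d_n\big)+|F_0|_n\lesssim M_md_{n+1}+|F_0|_n .
\end{equation}
If $\Gamma^a=\pa^\mu Y^I$ has order $n\ge1$, then
\begin{equation}\label{N2}
P\Gamma^au=\pa^\mu G_I+V\Gamma^au+R_a,
\end{equation}
where
\begin{equation}\label{N3}
|R_a|\lesssim\sum_{\alpha:\,\mu_\alpha\ge1}|\pa_\alpha u|\,|\pa u|_n
+\min\big(|u|_{n-1}|\pa u|_{n-1},\,M_md_{n-1}\big)+|F_0|_n .
\end{equation}
\end{lemma}

\begin{proof}
In a product of total order at most $N$, at most one factor has order larger than $m$. Hence $|h(u)|_k\lesssim|u|_k$ for $k\le N$. For $|a|=n\ge1$, the difference $\Gamma^ah(u)-h'(u)\Gamma^au$ is $O(|u|_{n-1})$, and it vanishes if $n=1$.

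Expand $\Gamma^a(h\,\pa^2u)$ into terms $\Gamma^bh\,\Gamma^c\pa^2u$. Bounding the factor of lower order by means of $M_m$ and using \eqref{comm0} gives \eqref{N1}.

For \eqref{N2}, use \eqref{comm} and the same expansion. The term with $c=a$ is $h\,\pa^2\Gamma^au$ plus a commutator. The term with $b=a$ is $V\Gamma^au$ plus the remainder described above. If $|c|=n-1$, then $\Gamma^b=\pa_\alpha$ with $\mu_\alpha\ge1$, and we get the first term in \eqref{N3}. Every other term, including the commutator and the remainder, is bounded by $|u|_k|\pa u|_l$ with $k,l\le n-1$ and $k+l\le n+1$. One of $k,l$ is at most $m$, so this product is $O(M_md_{n-1})$.
\end{proof}

\subsection{Estimates for $\|u\|_{L^2_x}$}
We use the following case of the inequality of Du and Zhou. The mixed norm is $\|Q\|_{L^1_rL^2_\omega}=\int_0^\infty\|Q(r\,\cdot)\|_{L^2(S^2)}\,r^2\,dr$.

\begin{lemma}[\cite{DZ,DMSZ}]\label{DZlemma}
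If $Q\in C_0^\infty(\R^3)$ vanishes for $r<1$, then
\[
\|Q\|_{\dot H^{-1}}\lesssim\|r^{-1/2}Q\|_{L^1_rL^2_\omega}.
\]
\end{lemma}

Suppose that $\Box v=\pa_\alpha X^\alpha+Q$ on $\R\times\R^3$, that $v,X,Q$ vanish for $t\le t_0$, and that $Q(t,\cdot)$ is as in the lemma. Duhamel's formula and the energy inequality then give
\begin{equation}\label{freeL2}
\|v(t,\cdot)\|_2\lesssim\int_{t_0}^t\Big(\|X\|_2+\|r^{-1/2}Q\|_{L^1_rL^2_\omega}\Big)\,ds .
\end{equation}

\begin{prop}\label{L2prop}
For $n\le N$,
\begin{multline}\label{L2}
\big\||u|_n(t,\cdot)\big\|_2\lesssim\e+t^\delta E_n(t)+\int_{t_0}^t\|d_n\|_{L^2(r<4)}\,ds\\
+\int_{t_0}^t\big\|r^{-1/2}|\pa u|_{n/2}\,d_n\big\|_{L^1_rL^2_\omega(r>2)}\,ds .
\end{multline}
\end{prop}

\begin{proof}
Write $\Box u=\pa_\alpha X^\alpha-Q+F_0$, where
\[
X^\alpha=h^{\alpha\beta}\pa_\beta u,\qquad Q=(h^{\alpha\beta})'\pa_\alpha u\,\pa_\beta u .
\]
As in Lemma \ref{product}, $|X|_n\lesssim M_md_n$ and $|Q|_n\lesssim|\pa u|_{n/2}d_n$. Let $\Gamma^a=\pa^\mu Y^I$ have order at most $n$. For $r\ge2$ we have $\pa^\mu\hat Y^I\pa_\alpha X^\alpha=\pa_\alpha X_a^\alpha$ with $|X_a|\lesssim|X|_n$. With $\chi_1=\chi(\cdot/2)$, it follows that
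\[
\Box(\chi_1\Gamma^au)=\pa_\alpha(\chi_1X^\alpha_a)+\chi_1\pa^\mu\hat Y^I(F_0-Q)+O\big(\mathbf 1_{\{2\le r\le4\}}d_n\big).
\]
Apply \eqref{freeL2} and \eqref{standing}. The remaining part $(1-\chi_1)\Gamma^au$ is $O(d_n)$.
\end{proof}

\subsection{Localized energy estimates on $\R\times\ext$}
We recall the standard elliptic regularity estimate; see \cite{KSS1,MS3}. For admissible $v$,
\begin{equation}\label{elliptic}
\sum_{|\mu|\le k}\|\pa^\mu\pa v\|_2\lesssim\sum_{j\le k}\|\pa_t^j\pa v\|_2+\sum_{|\mu|\le k-1}\|\pa^\mu\Box v\|_2 .
\end{equation}
The same holds with norms over $\{r<5\}$ on the left and over $\{r<6\}$ on the right.

\begin{prop}\label{LEprop}
Let $v$ be admissible and $\Box v=F+G$. Suppose that $F,G$ are smooth and supported in $\{t\ge t_0,\ q\ge10\}$, and that $G=0$ for $r\ge2$. Then, with time norms over $[t_0,t]$,
\begin{multline}\label{LEk}
\sum_{|\mu|\le k}\Big(\|\pa^\mu\pa v\|_{L^\infty L^2}+\|\pa^\mu\pa v\|_{L^2L^2(r<5)}\Big)\\
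\lesssim\sum_{|\mu|\le k+D}\Big(\|\pa^\mu F\|_{L^1L^2}+\|\pa^\mu F\|_{L^2L^2}+\|\pa^\mu G\|_{L^2L^2}\Big).
\end{multline}
\end{prop}

\begin{proof}
Let $v_0$ be the forward solution of $\Box v_0=\chi F$ on $\R\times\R^3$. The free localized energy estimate (see, e.g., \cite{KSS1,MS}) bounds the $L^2L^2(r<6)$ norms of $\pa^\mu v_0$ and $\pa\pa^\mu v_0$ by $\|\pa^\mu(\chi F)\|_{L^1L^2}$. Also,
\[
\Box(v-\chi v_0)=(1-\chi^2)F+G-[\Box,\chi]v_0
\]
is supported in $\{r\le2\}$. So \eqref{LE} bounds $\|\pa v\|_{L^2L^2(r<6)}$ by the right side of \eqref{LEk} with $k=0$. The energy identity gives
\[
\|\pa v\|_{L^\infty L^2}^2\lesssim\|F\|_{L^1L^2}^2+\|G\|_{L^2L^2}\|\pa v\|_{L^2L^2(r<2)},
\]
which settles the case $k=0$. For general $k$, apply these bounds to $\pa_t^jv$ and use \eqref{elliptic}. The last term of \eqref{elliptic} is controlled in $L^\infty_t$ by Sobolev embedding in $t$.
\end{proof}

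\begin{corr}\label{local}
Let $\ell_k(t)=\|d_k\|_{L^2([t_0,t]\times\{r<5\})}$. If $M_m\lesssim t^{-1+\beta}$ with $\beta\in\{\gamma,\delta\}$, then
\[
\ell_k(t)\lesssim\e+t^\beta E_{k+D+1}(t),\qquad k+D+1\le N .
\]
\end{corr}

\begin{proof}
Apply Proposition \ref{LEprop} to \eqref{comm}. By \eqref{GI}, \eqref{N1} and Poincar\'e's inequality,
\[
\ell_k\lesssim\e+t^\beta E_{k+D+1}+\ell_{k+D+1-A}.
\]
As $A>D+1$, the claim follows by induction on $k$.
\end{proof}

For star-shaped obstacles we use a familiar multiplier of Morawetz type; cf.\ \cite{MS}. Put
\[
Z\phi=\frac{r\pa_r\phi+\phi}{1+r},\qquad B[\phi]=\|r^{-1}\pa\phi\|_2^2+\|r^{-2}\phi\|_2^2 .
\]

\begin{lemma}\label{morawetz}
Let $\K$ be star-shaped. Then \eqref{LE} holds with $D=0$. Moreover, there is $c_0>0$ so that for admissible $\phi$ the quantity $\mathcal N=\int(\pa_t\phi-h^{0\beta}\pa_\beta\phi)Z\phi\,dx$ satisfies $|\mathcal N|\le2\|\pa\phi\|_2^2$ and
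\begin{equation}\label{mor}
\frac{d\mathcal N}{dt}+c_0B[\phi]\le C\|P\phi\|_2\|\pa\phi\|_2+C\|M_0\|_\infty\|\pa\phi\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{multline*}
\int\Box\phi\,Z\phi\,dx=\frac d{dt}\int\phi_tZ\phi\,dx+\frac12\int_\bdy\frac{x\cdot\mathbf n}{1+r}(\pa_{\mathbf n}\phi)^2\,dS\\
+\int\Big(\frac{\phi_t^2+\phi_r^2+(1+2r)|\ntan\phi|^2}{2(1+r)^2}+\frac{\phi^2}{r(1+r)^3}\Big)dx .
\end{multline*}
The boundary term is nonnegative, and the last integral is at least $c_0B[\phi]$. Together with the energy identity and Hardy's inequality, this yields \eqref{LE} with $D=0$. Next,
\begin{multline*}
h^{\alpha\beta}\pa_\alpha\pa_\beta\phi\,Z\phi=\pa_\alpha\big(h^{\alpha\beta}\pa_\beta\phi\,Z\phi\big)-\frac12\pa_j\Big(\frac{x_j}{1+r}h^{\alpha\beta}\pa_\alpha\phi\,\pa_\beta\phi\Big)\\
+O\Big((|u|+|\pa u|)\big(|\pa\phi|+r^{-1}|\phi|\big)^2\Big).
\end{multline*}
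This produces no boundary terms, because $h(u)=0$ on $\bdy$. Hardy's inequality $\|\phi/r\|_2\le2\|\nabla_x\phi\|_2$ now gives both claims about $\mathcal N$.
\end{proof}

\subsection{Weighted energy estimates on $\R\times\ext$}
We introduce an approximate eikonal function as in \cite{L08}. Fix a smooth $\zeta$ with $\zeta=0$ on $(-\infty,1/4]$ and $\zeta=1$ on $[1/2,\infty)$. Let $\hat\omega=(-1,\omega)$ and
\[
H=h^{\alpha\beta}(u)\hat\omega_\alpha\hat\omega_\beta,\qquad c=1+\tfrac12\zeta(r/t)H,\qquad \T=\pa_t+c\,\pa_r .
\]
Define $\rho$ by $\T\rho=0$, with $\rho=q$ for $r\le t/4$, and set $J=-1/\pa_r\rho$.

The integral curve of $\T$ with label $\rho$ enters $\{r\ge t/4\}$ at time $4\rho/3$ and stays there. Since $c=1$ for $q\le10$, the sets $\{q\ge10\}$ and $\{\rho\ge10\}$ coincide. In the coordinates $(t,\rho,\omega)$, the field $\T$ is the derivative in $t$, and $\pa_\rho=-J\pa_r$.

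\begin{lemma}\label{eikonal}
We have $\T J=c_rJ$, $|c_r|\lesssim\theta^{1/2}/t$, and
\begin{equation}\label{rho}
(t/\rho)^{-\eta}\le J,\ \frac q\rho\le(t/\rho)^\eta,\qquad |\ntan\rho|\lesssim t^{-1+2\delta}.
\end{equation}
In particular, $\rho\approx t$ for $r\le t/2$.
\end{lemma}

\begin{proof}
The identity for $J$ follows by differentiating $\T\rho=0$ in $r$. Integrating \eqref{standing} inward from the cone gives $|u|\lesssim\theta^{1/2}q/t$ for $r\ge t/4$. This bounds $c_r$. Since $\T q=1-c$, it also gives $|\T\log J|+|\T\log q|\le\eta/t$, and we integrate from $t=4\rho/3$. Finally,
\[
|\T\Omega_{ij}\rho|=J^{-1}|\Omega_{ij}c|\lesssim t^{-1+\delta+\eta},
\]
and $\Omega_{ij}\rho=0$ for $r\le t/4$.
\end{proof}

In the rest of this section we assume the following stronger bounds, which will be verified in Section 4:
\begin{equation}\label{sharp}
M_m\lesssim\theta t^{-1+\gamma};\qquad |\pa u|\lesssim\frac\theta t,\quad |\pa^2u|\lesssim\frac{\theta}{tJ\rho^{3/2}}\quad\text{for }r\ge t/4 .
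\end{equation}

\begin{lemma}\label{whardy}
Assume \eqref{sharp}, and let $w_0=t^{\eta/\sqrt\rho}$. For admissible $\phi$,
\[
\int_{r\ge t/2}w_0|\pa^2u|^2\phi^2\,dx\lesssim\frac{\theta^2}{t^2}\int_{r\ge t/2}w_0\,\phi_r^2\,dx .
\]
\end{lemma}

\begin{proof}
For $r\ge t/4$, \eqref{sharp} and \eqref{rho} give
\[
|c_{rr}|\lesssim|\pa^2u|+|\pa u|^2+\mathbf 1_{\{r\le t/2\}}t^{-2}M_0\lesssim\theta t^{-1}J^{-1}\rho^{-3/2}.
\]
Since $\T\pa_\rho\log J=-Jc_{rr}$, we get $|\pa_\rho\log J|\lesssim\theta\rho^{-3/2}\log t$. On the other hand, $\pa_\rho\log w_0=-\frac\eta2\rho^{-3/2}\log t$. So $J/w_0$ is nondecreasing in $\rho$.

Fix $t$ and $\omega$. As $\phi=0$ at $\rho=10$, the Schwarz inequality gives, for $r\ge t/2$,
\[
\phi^2\le\int_{10}^\rho\frac J{w_0}\,d\rho'\int_{10}^\rho w_0\phi_r^2J\,d\rho'\le\frac{\rho J}{w_0}\int_{t/2}^tw_0\phi_r^2\,dr .
\]
Multiply by $w_0J^{-2}\rho^{-3}$ and integrate with respect to $|dr|=J\,d\rho$. What remains is $\int_{10}^\infty\rho^{-2}d\rho<\infty$. Now integrate in $\omega$, using $r\approx t$.
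\end{proof}

The following estimate loses no derivatives. It is the only place where cases (i) and (ii) are treated differently.

\begin{prop}\label{energy}
Assume \eqref{sharp} and either (i) or (ii). Let $\iota\in\{0,1\}$, let $\phi$ be admissible, and let $P\phi-\iota V\phi=F$. Then
\begin{equation}\label{energyineq}
\|\pa\phi(t,\cdot)\|_2\lesssim t^{\iota\eta}\int_{t_0}^t(t/s)^\eta\|F(s,\cdot)\|_2\,ds .
\end{equation}
\end{prop}

\begin{proof}
Set
\[
e=\phi_t^2+(\delta^{jk}+h^{jk})\phi_j\phi_k,\qquad p^j=h^{0j}\phi_t^2+(\delta^{jk}+h^{jk})\phi_t\phi_k .
\]
Then $2\phi_tP\phi=\pa_te-2\pa_jp^j+\mathcal R$, where
\[
\mathcal R=2(\pa_jh^{0j})\phi_t^2+2(\pa_jh^{jk})\phi_t\phi_k-(\pa_th^{jk})\phi_j\phi_k .
\]
Take $\kappa$ from \eqref{iso} in case (ii), and $\kappa=0$ in case (i). Let $w=e^{-\kappa u}w_0^\iota$. Thus $1\lesssim w\lesssim t^{\iota\eta}$, and $w\approx1$ for $r\le t/2$. Since $p^j=0$ on $\bdy$,
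\begin{multline}\label{identity}
\frac d{dt}\int we\,dx=\int w\big(2\phi_tF+2\iota V\phi\,\phi_t+\mathcal R_1\big)\,dx\\
+\iota\int w\Big(\frac{\eta\,e}{t\sqrt\rho}-\Lambda\,(\rho_te-2\rho_jp^j)\Big)dx,
\end{multline}
where $\Lambda=\frac\eta2\rho^{-3/2}\log t$ and $\mathcal R_1=-\mathcal R-\kappa(u_te-2u_jp^j)$.

We first treat the term with $\Lambda$. Let $\bar\pa\phi=(\phi_t+\phi_r,\ntan\phi)$, so that $\pa_\alpha\phi=\hat\omega_\alpha\phi_r+O(|\bar\pa\phi|)$. Let $b=|u|+J|\ntan\rho|$. Using $\rho_t=c/J$ and $\rho_r=-1/J$, we find
\begin{align*}
J(\rho_te-2\rho_jp^j)&=ce+2\omega_jp^j-2J(\ntan\rho)_jp^j\\
&=|\bar\pa\phi|^2+(\zeta-1)H\phi_r^2+O\big(b|\bar\pa\phi||\pa\phi|+b^2|\pa\phi|^2\big)\\
&\ge-C\big(b^2+\mathbf 1_{\{r\le t/2\}}|u|\big)|\pa\phi|^2 .
\end{align*}
By Lemma \ref{eikonal}, it follows that $-\Lambda(\rho_te-2\rho_jp^j)\le Ct^{-3/2}e$.

We always have $|\mathcal R_1|\lesssim|\pa u||\pa\phi|^2$. By \eqref{sharp} and Lemma \ref{whardy}, the terms with $\mathcal R_1$ and $V$ contribute at most $C\theta t^{-1}\int we\,dx$ from the region $r\ge t/2$. It remains to estimate these two terms for $r\le t/2$.

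In case (ii), $\mathcal R$ contains the term $2\kappa u_j\phi_t\phi_j$, and this cancels in $\mathcal R_1$. Also $V=\kappa\Delta u+O(|u||\pa^2u|)$ and $\Delta u=\pa_t^2u-\Box u$. By \eqref{dt}, for $r\le t/2$,
\begin{gather*}
|\mathcal R_1|\lesssim(|u_t|+|u||\pa u|)|\pa\phi|^2\lesssim t^{-2+2\gamma}|\pa\phi|^2,\\
r|V|\lesssim r\big(|\pa_t^2u|+|u||\pa^2u|+|F_0|\big)\lesssim t^{-2+2\gamma}.
\end{gather*}
By Hardy's inequality, the contribution is at most $Ct^{-3/2}\int we\,dx$. In this case we put $\mathcal E=\int we\,dx$.

In case (i), we have $r|\pa u|+r^2|V|\lesssim t^{-1+\gamma}$ for $r\le t/2$. The contribution is therefore at most
\[
Ct^{-1+\gamma}B[\phi]^{1/2}\|\pa\phi\|_2\le\frac{c_0}2t^{-1/2}B[\phi]+Ct^{-3/2+2\gamma}\|\pa\phi\|_2^2 .
\]
Put $\mathcal E=\int we\,dx+\frac12t^{-1/2}\mathcal N$. Since $t\ge20$, this lies within a factor of $2$ of $\int we\,dx$. By \eqref{hardy},
\[
\|P\phi\|_2\lesssim\|F\|_2+t^{-1+\gamma}\|\pa\phi\|_2 .
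\]
Hence \eqref{mor} absorbs the term with $B[\phi]$.

In both cases we have shown that
\[
\frac{d\mathcal E}{dt}\le\Big(\frac{2\eta}t+Ct^{-5/4}\Big)\mathcal E+Ct^{\iota\eta}\|F\|_2\,\mathcal E^{1/2},
\]
and \eqref{energyineq} follows.
\end{proof}

\section{Pointwise Estimates}
We first convert $L^2$ bounds for $u$ into pointwise bounds. We then improve these near the light cone by integrating along $\T$.

\subsection{Estimates of Klainerman--Sideris type}
For $2\le r\le t-10$, let $\Sigma$ be the segment $[r,r+\sigma/2]$ on the ray through $x$. On $\Sigma$, each of $r,q,\sigma$ varies by a bounded factor. Sobolev embedding on $\Sigma\times S^2$ gives
\begin{equation}\label{sobolev}
|v(t,x)|\lesssim r^{-1}\sigma^{-1/2}\sum_{|I|\le2}\big\||Y^Iv|+\sigma|\pa Y^Iv|\big\|_{L^2(\{|y|\in\Sigma\})}.
\end{equation}
The same argument on shells of unit width, with the usual Sobolev embedding near $\K$, gives
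\begin{equation}\label{sobolev1}
r\,d_n\lesssim E_{n+2A+1}(t).
\end{equation}

The first estimate below is essentially from \cite{KS}. The second is a first-order counterpart, related to estimates in \cite{HM4,MTT}.

\begin{lemma}\label{KSlemma}
For smooth $v$, $2\le r\le t-10$ and $p\in\{2,\infty\}$,
\begin{align}
\sigma|\pa^2v|&\lesssim\sum_{|I|\le1}|\pa Y^Iv|+r|\Box v|,\label{KS2}\\
\|\sigma\,\pa v\|_{L^p(\Sigma)}&\lesssim\sum_{|I|\le2}\|Y^Iv\|_{L^p(\Sigma)}+\|\sigma r\,\Box v\|_{L^p(\Sigma)} .\label{KS1}
\end{align}
\end{lemma}

\begin{proof}
Let $S=\sum_{|I|\le1}|\pa Y^Iv|$. Then $tv_{tt}+rv_{tr}$ and $tv_{tr}+rv_{rr}$ are $O(S)$, and $v_{tt}-v_{rr}=\Box v+O(S/r)$. Eliminating the time derivatives gives
\[
(t^2-r^2)|v_{rr}|\lesssim t^2(|\Box v|+S/r).
\]
This is \eqref{KS2} for $v_{rr}$. The bounds for $v_{tr}$ and $v_{tt}$ follow, and $|\ntan\pa v|\lesssim S/r$.

For \eqref{KS1}, let $\Phi=rv$ and $\Delta_\omega=\sum_{i<j}\Omega_{ij}^2$, and set
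\[
\Psi=(r^2-t^2)\Phi_r-2rL\Phi .
\]
We have $\Phi_{tt}-\Phi_{rr}=r\Box v+r^{-1}\Delta_\omega v$ and $t\pa_t=L-r\pa_r$. These yield the identity
\[
\pa_r\Psi=t^2\big(r\Box v+r^{-1}\Delta_\omega v\big)-L^2\Phi-L\Phi .
\]
Let $\bar\Psi$ be the average of $\Psi$ against a smooth bump function adapted to $\Sigma$. One integration by parts gives
\[
\|\bar\Psi\|_p\lesssim tq\sigma^{-1}\|\Phi\|_p+r\|L\Phi\|_p,
\]
where the norms are over $\Sigma$. Also $\|\Psi-\bar\Psi\|_p\lesssim\sigma\|\pa_r\Psi\|_p$. Therefore
\[
tq\|\Phi_r\|_p\lesssim tq\sigma^{-1}\|\Phi\|_p+r\|L\Phi\|_p+\sigma\|\pa_r\Psi\|_p .
\]
Multiplying by $\sigma/(tqr)$ and using $\sigma t/q=r$ proves \eqref{KS1} for $v_r$. For the other derivatives, use $tv_t=Lv-rv_r$ and $r|\ntan v|\lesssim\sum|\Omega_{ij}v|$.
\end{proof}

By \eqref{KS2} and \eqref{N1}, we have $\sigma|\pa^2u|_n\lesssim t^\delta d_{n+A}+|F_0|_n$ for $r\ge2$. For $r\le2$ this bound is trivial. Inserting it into \eqref{N1} gives
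\begin{equation}\label{boxu}
\sigma r|\Box u|_n\lesssim t^{-1+2\delta}\,r\,d_{n+A}+|F_0|_n,\qquad n\le N-A .
\end{equation}

We can now prove our substitute for the pointwise estimate of \cite{HM4}.

\begin{prop}\label{KSprop}
Let $0<\beta\le1/4$ and $13A\le n\le N$. Suppose that
\begin{equation}\label{KShyp}
\big\||u|_n(t,\cdot)\big\|_2\lesssim\theta t^{1/2+\beta},\qquad \sigma r|\Box u|_n\lesssim\theta t^{-1/2+\beta}q^{-1/2}.
\end{equation}
Then
\begin{equation}\label{KSconc}
M_{n-13A}\lesssim\theta t^{-1/2+2\beta}q^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
For $r\ge2$ we have $|\Box\Gamma^au|\lesssim|\Box u|_{|a|}$. Combine \eqref{sobolev} with \eqref{KS1} for $p=2$, integrated over $S^2$. This gives
\[
|u|_{n-4A}\lesssim\theta r^{-1}\sigma^{-1/2}t^{1/2+\beta}+\theta t^{-1/2+\beta}q^{-1/2}\lesssim\theta(t/r)^{3/2}t^{-1/2+\beta}q^{-1/2}.
\]
Applying \eqref{KS1} with $p=\infty$, and then \eqref{KS2}, we get
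\begin{equation}\label{step1}
M_{n-7A}\lesssim\theta(t/r)^{3/2}t^{-1/2+\beta}q^{-1/2}.
\end{equation}
For $r\le2$ this follows from the usual Sobolev embedding. It proves \eqref{KSconc} for $r\ge t/4$.

In the interior we treat the equation as an elliptic one. By \eqref{comm}, \eqref{dt}, \eqref{KShyp} and \eqref{step1},
\begin{equation}\label{laplace}
|\pa^\mu\Delta Y^Iu|\lesssim\theta t^{-1+\beta}r^{-2}+|\pa^\mu G_I|,\qquad r\le t/2,\quad|\mu|+A|I|\le n-9A .
\end{equation}
We claim that
\begin{equation}\label{interior}
|\pa^\mu Y^Iu|\lesssim\theta t^{-1+2\beta},\qquad r\le t/4,\quad|\mu|+A|I|\le n-10A .
\end{equation}
We use induction on $|I|$. For $\mu$ as in \eqref{interior}, the inductive hypothesis and \eqref{comm} give $|\pa^\mu G_I|\lesssim\theta t^{-1+2\beta}\mathbf 1_{\{r\le2\}}$.

Let $v=\pa_t^jY^Iu$ and $k=n-10A-j-A|I|\ge0$. Since $v=0$ on $\bdy$, the maximum principle gives, for $r\le t/2$,
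\[
|v(t,x)|\le\max_{|y|=t/2}|v(t,y)|+\int_{\{|y|<t/2\}\backslash\K}\frac{|\Delta v(t,y)|}{4\pi|x-y|}\,dy\lesssim\theta t^{-1+2\beta}.
\]
Here we used \eqref{step1} and \eqref{laplace}, and we absorbed a factor $\log t$ in $t^\beta$. On concentric balls of radii $1$ and $2$, intersected with $\ext$, elliptic regularity gives
\[
\|v\|_{C^k(B_1)}\lesssim\|v\|_{L^\infty(B_2)}+\|\Delta v\|_{C^k(B_2)} .
\]
Together with \eqref{laplace}, this proves \eqref{interior}.

Thus $|u|_{n-10A}\lesssim\theta t^{-1/2+2\beta}q^{-1/2}$ everywhere. Another application of \eqref{KS1} with $p=\infty$ and of \eqref{KS2} gives \eqref{KSconc} for $r\ge2$. For $r\le2$ we use $M_{n-13A}\lesssim|u|_{n-10A}$.
\end{proof}

\subsection{Estimates along characteristics}
The argument here follows \cite{L08}, starting from the bound \eqref{KSconc}.

\begin{prop}\label{transport}
Let $0<\beta\le2^{-N}/20$ and $1\le n\le N-2A$. Suppose that
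\[
M_{n+2A}\lesssim\overline M:=\theta t^{-1/2+\beta}q^{-1/2}.
\]
Then, for $r\ge t/4$,
\begin{gather}
|\pa u|\lesssim\theta t^{-1}\rho^{-1+\beta},\qquad|\pa^2u|\lesssim\theta t^{-1}J^{-1}\rho^{-3/2},\label{low}\\
|u|_k+q|\pa u|_k\lesssim\theta t^{-1+7^k\eta}q^{2^k\beta},\qquad k\le n .\label{high}
\end{gather}
\end{prop}

\begin{proof}
We work in the region $r\ge t/4$, where $\sigma\approx q$. Let $v=\Gamma^au$ with $|a|\le n$. Since $t(\pa_t+\pa_r)=L+q\pa_r$,
\[
t|\bar\pa v|+tq|\bar\pa\pa v|\lesssim\overline M,\qquad
\pa_\alpha\pa_\beta v=\hat\omega_\alpha\hat\omega_\beta v_{rr}+O(|\bar\pa\pa v|).
\]
Let $W[v]=\frac12(\pa_r-\pa_t)(rv)$. Then
\begin{equation}\label{W}
W[v]=\pa_r(rv)+O(\overline M),\qquad t|\pa v|\lesssim|W[v]|+\overline M,
\end{equation}
and $\pa_rW[v]=rv_{rr}+O(q^{-1}\overline M)$. We also have
\begin{gather*}
(\pa_t+\pa_r)W[v]=-\tfrac12\big(r\Box v+r^{-1}\Delta_\omega v\big),\\
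r\Box v=rPv+H\pa_rW[v]+O(|u|q^{-1}\overline M).
\end{gather*}
Where $\zeta\ne1$ we have $q\approx t$, so $\pa_rW[v]=O(q^{-1}\overline M)$ there. With \eqref{standing}, we obtain
\begin{equation}\label{TW}
\T W[v]=-\frac r2Pv+O\big(t^{-1}|\Delta_\omega v|+t^{-1+\delta}q^{-1}\overline M\big),\qquad|\Delta_\omega v|\lesssim\overline M .
\end{equation}

We integrate along a curve $\rho={\rm const}$, starting from $t=4\rho/3$, where $J=1$ and $q=\rho$. By \eqref{rho},
\begin{equation}\label{integrals}
\int(1+J)\frac{\overline M}t\,dt\lesssim\theta\rho^{-1+\beta},\qquad
\int(1+J)\frac{\overline M}{t^{1-\delta}q}\,dt\lesssim\theta\rho^{-2+\beta+\delta}.
\end{equation}
The forcing term $F_0$ contributes $O(\e)$, and only when $\rho\le t_0+1$. We omit it from now on.

Take $v=u$. The initial value of $W[u]$ is $O(\theta\rho^{-1+\beta})$, and by \eqref{TW} and \eqref{integrals} this bound persists. Since $\overline M\lesssim\theta\rho^{-1+\beta}$, the first estimate in \eqref{low} follows from \eqref{W}.

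Next take $v=\pa_tu$. In this case
\[
W[v]=-ru_{rr}+O(q^{-1}\overline M),\qquad|\Delta_\omega v|\lesssim q^{-1}\overline M .
\]
Moreover, $\pa_tH=-2c_r+O(t^{-1}M_A)=-2c_r+O(t^{-2+\delta})$. Hence
\[
-\frac r2Pv=-\frac r2(\pa_tH)u_{rr}+O(|\pa u|q^{-1}\overline M)=-c_rW[v]+O(t^{-1+\delta}q^{-1}\overline M).
\]
Because $\T J=c_rJ$, the main term cancels in $\T(JW[v])$, and
\[
|\T(JW[v])|\lesssim Jt^{-1+\delta}q^{-1}\overline M .
\]
The initial value is $O(\theta\rho^{-2+\beta})$. So \eqref{integrals} gives $J|W[v]|\lesssim\theta\rho^{-3/2}$. Finally,
\[
t|\pa^2u|\lesssim|W[v]|+q^{-1}\overline M,\qquad q^{-1}\overline M\lesssim\theta J^{-1}\rho^{-3/2}.
\]
This proves the second estimate in \eqref{low}.

We prove \eqref{high} by induction on $k$. Write $\beta_k=2^k\beta$ and $\eta_k=7^k\eta$. It suffices to bound $|\pa u|_k$, since the bound for $|u|_k$ then follows by integration in $r$ from the cone. The case $k=0$ follows from \eqref{low} and \eqref{rho}. For $k\ge1$, set
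\[
U(t)=\max_{|a|=k}\ \sup_{r\ge t/4}\rho^{1-\beta_k}J\,|W[\Gamma^au]| .
\]
Let $v=\Gamma^au$ with $|a|=k$. By \eqref{W},
\begin{equation}\label{fromU}
|\pa u|_k\lesssim t^{-1}J^{-1}\rho^{-1+\beta_k}U+t^{-1}\overline M+|\pa u|_{k-1}.
\end{equation}
Integrating the first identity in \eqref{W} from the cone, with $|dr|=J\,d\rho$, gives
\[
t|v|\lesssim\rho^{\beta_k}U+\theta t^{-1/2+\beta}q^{1/2}.
\]
By Lemma \ref{product},
\[
|Pv|\lesssim|\pa u||\pa u|_k+|v||\pa^2u|+|u|_{k-1}|\pa u|_{k-1}.
\]
We multiply each of these terms by $t\rho^{1-\beta_k}J$. Using \eqref{rho}, \eqref{low} and the inductive hypothesis, we find
\begin{align*}
t\rho^{1-\beta_k}J\,|\pa u||\pa u|_k&\lesssim\theta t^{-1}U+\theta t^{-1+2\eta+\eta_{k-1}},\\
t\rho^{1-\beta_k}J\,|v||\pa^2u|&\lesssim\theta t^{-1}U+\theta t^{-1},\\
t\rho^{1-\beta_k}J\,|u|_{k-1}|\pa u|_{k-1}&\lesssim\theta t^{-1+2\eta+2\eta_{k-1}}.
\end{align*}
The error terms in \eqref{TW}, multiplied by $\rho^{1-\beta_k}J$, are $O(\theta/t)$. Recalling that $|c_r|\lesssim\theta^{1/2}/t$, we conclude that
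\[
\big|\T\big(\rho^{1-\beta_k}JW[v]\big)\big|\lesssim\theta^{1/2}t^{-1}U+\theta t^{-1+2\eta+2\eta_{k-1}} .
\]
The initial values are $O(\theta)$. Gronwall's inequality gives $U\lesssim\theta t^{3\eta+2\eta_{k-1}}$. By \eqref{fromU} and \eqref{rho},
\[
|\pa u|_k\lesssim\theta t^{-1+5\eta+2\eta_{k-1}}q^{-1+\beta_k}.
\]
Since $5\eta+2\eta_{k-1}\le\eta_k$, the induction is complete.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
We use a continuity argument. Translate time so that the data are given at $t=t_0$. We rely on the standard local theory; see \cite[Theorems 9.4, 9.5]{KSS2}.

\begin{theorem}\label{lwp}
If $\e$ in \eqref{data} is small, then there is a unique smooth solution for $t_0\le t\le t_0+2$, and it satisfies $\sum_{|\mu|\le N+5}\|\pa^\mu u(t,\cdot)\|_2\lesssim\e$. The solution can be continued as a smooth solution as long as $\|h(u)\|_\infty$ stays small and $(u,\pa_tu)$ stays bounded in $H^N\times H^{N-1}$.
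\end{theorem}

Since $h(0)=0$, finite propagation speed shows that the solution vanishes for $q\le10$. Multiply it by a smooth function of $t$ that vanishes for $t\le t_0$ and equals $1$ for $t\ge t_0+1$. We denote the product again by $u$. It is admissible for every $T$ less than the time of existence, and by Theorem \ref{lwp} it satisfies \eqref{reduced}.

With all suprema restricted to $t_0\le t\le T$, define
\[
I=\sup t^{-\delta}E_N(t),\qquad II=\sup t^{1-\delta}M_m,\qquad III=\sup_{r\ge t/4}t|\pa u| .
\]
These quantities are continuous in $T$ and vanish at $T=t_0$. We assume that
\begin{equation}\label{boot}
I\le\theta,\qquad II\le\theta^{1/2},\qquad III\le\theta^{1/2},
\end{equation}
so that \eqref{standing} holds. We shall prove that
\begin{equation}\label{improved}
I\le C_*\e,\qquad II+III\le C_*\theta,
\end{equation}
where $C_*\ge1$ is independent of $\e$, $\theta$ and $T$.

\medskip
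\noindent{\bf Bound for $III$:}
Let $n=N-4A$. We verify \eqref{KShyp} with $\beta=3\delta$. By Corollary \ref{local},
\[
\int_{t_0}^t\|d_n\|_{L^2(r<4)}\,ds\le t^{1/2}\ell_n(t)\lesssim\theta t^{1/2+2\delta}.
\]
By the Schwarz inequality in $r$ and \eqref{standing},
\begin{align*}
\big\|r^{-1/2}|\pa u|_{n/2}\,d_n\big\|_{L^1_rL^2_\omega(r>2)}
&\lesssim t^{-1+\delta}\Big(\int_2^{t-10}\frac{r\,dr}{\sigma^2}\Big)^{1/2}\|d_n\|_2\\
&\lesssim\theta t^{-1/2+2\delta}.
\end{align*}
Proposition \ref{L2prop} therefore gives $\||u|_n\|_2\lesssim\theta t^{1/2+2\delta}$. Also, \eqref{sobolev1} and \eqref{boxu} give $\sigma r|\Box u|_n\lesssim\theta t^{-1+3\delta}$. By Proposition \ref{KSprop},
\begin{equation}\label{pass1}
M_{N-17A}\lesssim\theta t^{-1/2+6\delta}q^{-1/2}.
\end{equation}
Since $6\delta\le2^{-N}/20$, Proposition \ref{transport} applies with $\beta=6\delta$ and $n=N-19A$. The estimates \eqref{low} show that $III\lesssim\theta$. They also give the last two bounds in \eqref{sharp}.

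\medskip
\noindent{\bf Bound for $II$:}
Let $\eta_*=7^N\eta=2^{-N-4}\gamma$. From \eqref{high} and \eqref{pass1}, we now know that
\begin{equation}\label{pass1b}
r\,d_{N-19A}\lesssim
\begin{cases}
\theta t^{\eta_*}q^{-19/20},&r\ge t/4,\\
\theta t^{-1+6\delta},&r\le t/4 .
\end{cases}
\end{equation}
We repeat the preceding argument with this information and with $n=N-20A$. The first integral in \eqref{L2} is now $O(\theta t^{6\delta})$. For the second, \eqref{pass1b} gives
\[
\big\|r^{-1/2}d_n^2\big\|_{L^1_rL^2_\omega(r>2)}\lesssim\theta^2t^{-1/2+2\eta_*}+\theta^2t^{-3/2+12\delta}.
\]
Hence $\||u|_n\|_2\lesssim\theta t^{1/2+2\eta_*}$. The exponent $\delta$ no longer appears in this bound. By \eqref{boxu} and \eqref{pass1b}, we also have $\sigma r|\Box u|_n\lesssim\theta t^{-1/2}q^{-1/2}$. Proposition \ref{KSprop} with $\beta=2\eta_*$ gives
\begin{equation}\label{pass2}
M_{N-33A}\lesssim\theta t^{-1/2+4\eta_*}q^{-1/2}.
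\end{equation}

For $r\le t/4$ we use \eqref{pass2} directly. For $r\ge t/4$ we use \eqref{high} with $\beta=4\eta_*$. As $(1+2^{N+2})\eta_*\le\gamma/2$, we obtain
\[
|u|_{N-35A}+\sigma|\pa u|_{N-35A}\lesssim\theta t^{-1+\gamma/2}
\]
everywhere. Note that $m+A\le N-35A$. By \eqref{KS2} for $r\ge2$, and trivially for $r\le2$,
\[
\sigma^2|\pa^2u|_m\lesssim\sigma|\pa u|_{m+A}+\sigma r\big(|u|_m|\pa u|_{m+1}+|F_0|_m\big)\lesssim\theta t^{-1+\gamma}.
\]
Thus $M_m\lesssim\theta t^{-1+\gamma}$. This shows that $II\lesssim\theta$, and it completes the verification of \eqref{sharp}.

\medskip
\noindent{\bf Bound for $I$:}
Proposition \ref{energy} with $\iota=0$ gives $E_0(t)\lesssim\e t^\eta$. We claim that
\begin{equation}\label{induction}
E_n(t)\lesssim t^{6\gamma}\big(\e+E_{n-1}(t)\big),\qquad1\le n\le N .
\end{equation}
Let $\phi=\Gamma^au=\pa_t^jY^Iu$ have order $n$. We first remove the commutator term that is supported near the obstacle. Let $\psi$ be the forward solution of the flat Dirichlet problem
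\[
\Box\psi=\pa_t^jG_I,\qquad\psi|_\bdy=0 .
\]
It is admissible. By Proposition \ref{LEprop} with $k=1$, \eqref{GI}, and Corollary \ref{local} with $\beta=\gamma$,
\begin{equation}\label{psi}
\|\pa\psi(t,\cdot)\|_2+\|\pa^2\psi(t,\cdot)\|_2\lesssim\ell_{n-A+D+2}(t)\lesssim\e+t^\gamma E_{n-1}(t).
\end{equation}
Here the choice $A=2D+4$ pays for the two losses of $D$ derivatives.

Take $\iota=1$ if $j=0$, and $\iota=0$ if $j\ge1$. By \eqref{N2},
\[
(P-\iota V)(\phi-\psi)=R_a+(1-\iota)V\phi+h^{\alpha\beta}\pa_\alpha\pa_\beta\psi+\iota V\psi=:F .
\]
The first term in \eqref{N3} is absent when $j=0$. When $j\ge1$ it equals $|\pa_tu||\pa u|_n$, and $|\pa_tu|\lesssim\theta/t$ everywhere by \eqref{sharp} and \eqref{dt}. When $j\ge1$ we also have $|V\phi|\lesssim M_m|\pa u|_{n-1}$. The two terms containing $\psi$ are estimated by \eqref{psi} and \eqref{hardy}, since $|h|+\sigma|V|\lesssim t^{-1+\gamma}$. Altogether,
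\[
\|F(t,\cdot)\|_2\lesssim(1-\iota)\theta t^{-1}E_n(t)+t^{-1+2\gamma}\big(\e+E_{n-1}(t)\big).
\]
Proposition \ref{energy} and \eqref{psi} now give
\begin{equation}\label{top}
\|\pa\phi(t,\cdot)\|_2\lesssim\theta\int_{t_0}^t(t/s)^\eta E_n(s)\,\frac{ds}s+t^{4\gamma}\big(\e+E_{n-1}(t)\big).
\end{equation}

To recover the spatial derivatives, apply \eqref{elliptic} to $Y^Iu$ with $k=n-A|I|$. By \eqref{comm}, \eqref{GI} and \eqref{N1}, the last term in \eqref{elliptic} is $O(\theta E_n+E_{n-1}+\e)$. After absorbing $\theta E_n$, we see that $E_n(t)$ is bounded by the right side of \eqref{top}. Gronwall's inequality for $t^{-\eta}E_n(t)$ then proves \eqref{induction}. Iterating it gives
\[
E_N(t)\lesssim\e t^{6(N+1)\gamma}=\e t^\delta ,
\]
which is the first bound in \eqref{improved}.

\medskip
\noindent{\bf Conclusion:}
Choose $\theta=2C_*\e$. If $\e$ is small enough, then \eqref{improved} improves each bound in \eqref{boot} by a factor of $2$. By continuity, \eqref{improved} holds throughout the interval of existence. Hence $h(u)$ stays small, and $(u,\pa_tu)$ stays bounded in $H^N\times H^{N-1}$ on bounded time intervals. By Theorem \ref{lwp}, the solution is global. After translating time back, the estimates of Theorem \ref{thm1} follow from \eqref{improved} and Theorem \ref{lwp}. \qed

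\end{document}
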